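\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{\bf\Large Directed analogues of P\'osa's and Moon--Moser's theorems with the exact outdegree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s' theorem on Hamilton cycles comes from P\'osa's degree sequence condition. Nash-Williams conjectured that a digraph is Hamiltonian if its outdegree and indegree sequences both satisfy this condition. The known approximate versions need an error term in both sequences. We remove the error term from one sequence completely, while keeping the exact bound $n/2$ in the upper half of the other. More precisely, there is a constant $c>0$ such that a digraph of large order $n$ is Hamiltonian if $d_i^+\geq i+1$ for $i<(n-1)/2$ and $d_i^-\geq\min\{i+n^{1-c},n/2\}$ for $i<n/2$. This strengthens the P\'osa-type theorem of Christofides, Keevash, K\"uhn and Osthus, and proves the conjecture for large digraphs of minimum indegree at least $n/2$. We also obtain a Moon--Moser-type condition under which every perfect matching of a balanced bipartite graph lies in a Hamilton cycle.
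\end{abstract}

\section{Introduction}

Digraphs have no loops or parallel arcs, but may have cycles of length two. Their paths and cycles are directed. For a digraph $D$ of order $n$, let $d_1^+\leq\cdots\leq d_n^+$ be its outdegrees and $d_1^-\leq\cdots\leq d_n^-$ its indegrees. The two sequences are sorted independently. The \emph{minimum semidegree} of $D$ is $\min\{d_1^+,d_1^-\}$. A graph or digraph is \emph{Hamiltonian} if it has a cycle through all its vertices.

\subsection{Hamiltonicity of graphs and digraphs}

Many extremal results on Hamilton cycles rest on the fact that a non-Hamiltonian graph has many vertices of small degree.

\begin{theorem}[P\'osa \cite{P}]\label{ThPo}
Let $G$ be a graph with degrees $d_1\leq\cdots\leq d_n$, where $n\geq3$. If $d_i\geq i+1$ for all $i<(n-1)/2$, and also $d_{\lceil n/2\rceil}\geq\lceil n/2\rceil$ when $n$ is odd, then $G$ is Hamiltonian.
\end{theorem}

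Erd\H{o}s \cite{E} deduced from this theorem the maximum size of a non-Hamiltonian graph of given order and minimum degree. Moon and Moser \cite{MM} found bipartite versions of both results. Li and Ning \cite{LN} gave spectral analogues and posed the corresponding extremal problems, which have recently been solved for graphs by Liu, Ning and Wang \cite{LNW}; see Hu \cite{H} for bipartite graphs.

Digraphs are the natural common setting for these two theories, since a Hamilton cycle of a digraph is the same as a Hamilton cycle through a prescribed perfect matching of a bipartite graph. Here the closure method used in \cite{LN} is unavailable. Ghouila-Houri \cite{GH} proved that minimum semidegree $n/2$ forces a Hamilton cycle, but the analogue of Theorem \ref{ThPo} has been open since the late 1960s.

\begin{conjecture}[Nash-Williams \cite{NW}]\label{CoNW}
Let $D$ be a digraph of order $n\geq3$. If $d_i^+,d_i^-\geq i+1$ for all $i<(n-1)/2$, and also $d^+_{\lceil n/2\rceil},d^-_{\lceil n/2\rceil}\geq\lceil n/2\rceil$ when $n$ is odd, then $D$ is Hamiltonian.
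\end{conjecture}

K\"uhn, Osthus and Treglown \cite{KOT} proved this with $i+o(n)$ in place of $i+1$, and Lo and Patel \cite{LP} reduced the error term to $O(n^{26/27})$. The following theorem reaches the conjectured bound in the upper halves of the two sequences.

\begin{theorem}[Christofides, Keevash, K\"uhn, and Osthus \cite{CKKO}]\label{ThCKKO}
Let $\beta>0$ be fixed and $n$ be sufficiently large. If $d_i^+,d_i^-\geq\min\{i+\beta n,n/2\}$ for all $i<n/2$, then $D$ is Hamiltonian.
\end{theorem}

These three papers also treat Chv\'atal-type conditions. All of them need an error term in both sequences. In particular, they allow no vertex of bounded outdegree, and no set of $i<n/3$ vertices with only $i+O(1)$ outneighbors. Our main result allows both.

\begin{theorem}\label{ThMain}
Let $c=10^{-4}$, and let $D$ be a digraph of sufficiently large order $n$. Suppose that\\
(1) $d_i^+\geq i+1$ for all $i<(n-1)/2$; and\\
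(2) $d_i^-\geq\min\{i+n^{1-c},n/2\}$ for all $i<n/2$.\\
Then $D$ is Hamiltonian.
\end{theorem}

Theorem \ref{ThMain} implies Theorem \ref{ThCKKO}. By reversing all arcs, the two sequences may be interchanged. We do not prove Conjecture \ref{CoNW} in full, since an error term remains in the lower half of one sequence. We do obtain a case with no error term at all, which extends the semidegree theorem of Ghouila-Houri for large $n$.

\begin{corollary}\label{CoMain}
Conjecture \ref{CoNW} holds for all sufficiently large digraphs with minimum indegree at least $n/2$.
\end{corollary}

The bound $i+1$ in (1) cannot be replaced by $i$. Take vertices $v_1,\ldots,v_n$ and $k=\lceil n/4\rceil$. For $i\leq k$, let $v_i$ send arcs to all other vertices of $\{v_1,\ldots,v_{i+1}\}$. For $i>k$, let $v_i$ send arcs to all other vertices except $v_1$. Then (2) holds and $d_i^+\geq i$ for $i<n/2$. A Hamilton cycle would have to use $v_1v_2,v_2v_3,\ldots,v_kv_{k+1}$, and then it could not enter $v_1$. The bound $n/2$ in (2) cannot be replaced by $(n-1)/2$, as the complete bipartite digraph with parts of sizes $(n\pm1)/2$ shows.

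\subsection{Hamiltonicity of balanced bipartite graphs}

Moon and Moser \cite{MM} proved that a balanced bipartite graph of order $2n$ is Hamiltonian if, in each partite set, the $i$th smallest degree is at least $i+1$ for all $i\leq n/2$. The next result lets us prescribe half of the edges of the cycle.

\begin{theorem}\label{ThBip}
Let $c=10^{-4}$ and $n$ be sufficiently large. Let $G$ be a balanced bipartite graph whose partite sets have degrees $a_1\leq\cdots\leq a_n$ and $b_1\leq\cdots\leq b_n$. If $a_i\geq i+2$ for $i<(n-1)/2$ and $b_i\geq\min\{i+n^{1-c},n/2\}+1$ for $i<n/2$, then every perfect matching of $G$ lies in a Hamilton cycle.
\end{theorem}

The proofs end with an application of the robust expander theorem of \cite{KOT}, in the form proved in \cite{LP}. The division into non-extremal and extremal cases, and the contraction of paths through exceptional vertices, are standard. The main new tool is Lemma \ref{LeSweep}. It covers an arbitrarily long sequence of vertices which have no outdegree to spare, while controlling both the indegrees and the expansion of what remains.

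\section{Preliminaries}

From now on $n$ is large, $D$ satisfies the conditions of Theorem \ref{ThMain}, and
$$\beta=n^{-c},\qquad f=\lfloor n/2\rfloor,\qquad h=\lceil n/2\rceil.$$
We write $a\ll b$ if $a/b\to0$ as $n\to\infty$. Every small parameter below is $o(1)$ and at least $n^{-1/15}$.

\subsection{Path systems}

Let $X$ and $Y$ be two copies of $V(D)$, whose elements we call \emph{tails} and \emph{heads}. Let $G$ be the bipartite graph in which $x\in X$ is adjacent to $y\in Y$ if $xy$ is an arc of $D$, or if $x$ and $y$ are copies of the same vertex. The words neighbor and degree, and the symbols $N(\cdot)$, $d(\cdot)$, $e(\cdot,\cdot)$, refer to $G$. The words inneighbor and indegree refer to $D$.

List the tails as $x_1,\ldots,x_n$ in order of nondecreasing degree, and put $X_{\leq m}=\{x_1,\ldots,x_m\}$. Sets of tails inherit this order. Our assumptions give
\begin{equation}\label{EqX}
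d(x_i)\geq\min\{i+2,f+1\}\quad\mbox{for all } i,
\end{equation}
and, for every real $j\geq1$,
\begin{equation}\label{EqY}
\mbox{if at least $j$ heads have degree at most $t$, then } t\geq\min\{j+\beta n,n/2\}.
\end{equation}
Moreover, at most $(1/2-\beta)n$ heads have indegree less than $h$.

A \emph{path system} $F$ is a spanning subdigraph of $D$ whose components are paths, possibly trivial. We write $|F|$ for its number of arcs. A tail or head is \emph{used} if it is the tail, respectively the head, of an arc of $F$; otherwise it is \emph{free}. So each path \emph{starts} at a free head and \emph{ends} at a free tail. Let $d_F(\cdot)$ denote the number of free neighbors. A free neighbor $y$ of a free tail $x$ is \emph{admissible} for $x$ unless it is the start of the path ending at $x$. Adding the arc from $x$ to an admissible head gives a path system, and $x$ has at least $d_F(x)-1$ admissible heads.

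Let $X'\subseteq X$ and $Y'\subseteq Y$ have the same size $m\geq2$. We call $(X',Y')$ \emph{linked} if, for every perfect matching $M$ between $X'$ and $Y'$ (not necessarily in $G$), some perfect matching of $G[X',Y']$ forms a single cycle of length $2m$ with $M$. If the free tails and free heads of a path system form a linked pair, then $D$ is Hamiltonian: let $M$ join the start of each path to its end.

\subsection{Expansion lemmas}

A digraph of order $m$ is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau m\leq|S|\leq(1-\tau)m$, at least $|S|+\nu m$ vertices have at least $\nu m$ inneighbors in $S$.

\begin{theorem}[Lo and Patel {\cite[Theorem 1.3]{LP}}]\label{ThLP}
Let $4(\log^2m/m)^{1/13}<\nu\leq\tau\leq\alpha/16<1/16$. Every robust $(\nu,\tau)$-outexpander of order $m$ and minimum semidegree at least $\alpha m$ is Hamiltonian.
\end{theorem}

\begin{lemma}\label{LeLink}
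Let $\gamma^2,\delta\geq n^{-1/15}$ and $|X'|=|Y'|=m\geq n/3$. Suppose that $G[X',Y']$ has minimum degree at least $\gamma n$, and that $e(S,R)>\delta n^2$ for all $S\subseteq X'$, $R\subseteq Y'$ with
\begin{equation}\label{EqSR}
|S|,|R|\geq\gamma n/4\quad\mbox{and}\quad |S|+|R|\geq m-\delta n.
\end{equation}
Then $(X',Y')$ is linked.
\end{lemma}

\begin{proof}
Given $M$, direct the edges of $G[X',Y']$ from $X'$ to $Y'$, identify the ends of each edge of $M$, and delete loops. The resulting digraph $H$ has minimum semidegree at least $\gamma m/2$. Put $\tau=\gamma/50$ and $\nu=\min\{\delta/2,\tau\gamma/30\}$. By Theorem \ref{ThLP}, it suffices to show that $H$ is a robust $(\nu,\tau)$-outexpander.

Suppose that $S$ violates the definition, and let $R$ be the set of vertices with fewer than $\nu m$ inneighbors in $S$. Regard $S$ as a set of tails and $R$ as a set of heads. Then $|S|+|R|\geq m-\nu m$, both sets have size at least $\tau m/2$, and $e(S,R)\leq\nu m^2+m\leq2\nu n^2\leq\delta n^2$. So one of the two sets has size less than $\gamma n/4$. The other then misses at most $\gamma n/2$ vertices of its side. Hence $e(S,R)\geq(\tau m/2)(\gamma n/2)>2\nu n^2$, a contradiction.
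\end{proof}

\begin{lemma}\label{LeBlock}
Let $\theta\ll\gamma\leq\beta$ and $\theta^2\geq n^{-1/15}$. Let $|X'|=|Y'|=m$, where $n/3\leq m\leq(1/2+\theta)n$. Suppose that $G[X',Y']$ has minimum degree at least $\gamma n$, and that all but $\theta n$ heads of $Y'$ have at most $\theta n$ neighbors outside $X'$. Then $(X',Y')$ is linked.
\end{lemma}

\begin{proof}
We apply Lemma \ref{LeLink} with $\delta=\theta^2$. Suppose that $S,R$ satisfy (\ref{EqSR}) and $e(S,R)\leq\theta^2n^2$. Passing to subsets, we may assume that $|S|+|R|\leq m$. Then $|R|+3\theta n<n/2$. All but $\theta n$ heads of $R$ have at most $\theta n$ neighbors in $S$. Thus at least $|R|-2\theta n$ heads have degree at most $|R|+3\theta n$, contradicting (\ref{EqY}).
\end{proof}

\subsection{Covering lemmas}

\begin{lemma}\label{LeSweep}
Let $F_0$ be a path system, $Z=(z_1,\ldots,z_m)$ a sequence of distinct free tails, and $T=(t_1,t_2,\ldots)$ a sequence of distinct free heads. Suppose that\\
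(i) $d_{F_0}(z_i)\geq i+1$ for all $i$, and $d_{F_0}(z_i)\geq i+2$ for all but $\theta n$ values of $i$;\\
(ii) $z_i$ has at least $i-\theta n$ neighbors in $T$, for all but $\theta n$ values of $i$.\\
Then $F_0$ extends to a path system $F$ which uses all of $Z$, has at most $m+1/\theta$ new arcs, and has the following properties.\\
(a) At most $5\theta n$ new arcs have their heads outside $T$.\\
(b) If $t_j$ is free in $F$, then $d_F(t_j)\geq d_{F_0}(t_j)-\min\{j,m\}-5\theta n$.\\
(c) For $x\in X$, let $a(x)$ be the number of new arcs with head outside $N(x)$. Then there are at most $a(x)n/\theta+n^{7/4}$ edges between $Z$ and the free heads outside $N(x)$.
\end{lemma}

\begin{proof}
In this proof, order the tails so that $z_1,\ldots,z_m$ come first. For $i=1,\ldots,m$, if $z_i$ is still free, we perform one step. With probability $\theta$ the step is \emph{random}, and we join $z_i$ to a uniformly chosen admissible head. Otherwise the step is \emph{ordinary}, and it has two parts.
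\begin{enumerate}
\item Let $t$ be the first free neighbor of $z_i$ in $T$, if there is one. If $t$ is the start of the path ending at $z_i$, give $t$ one \emph{charge}. If, in addition, $t$ now has at least $\theta n$ charges, $z_i$ has at least three free neighbors, and $t$ has a free neighbor other than $z_i$, then let $q$ be the first such neighbor and add the arc $qt$. We call this a \emph{rescue}.
\item Join $z_i$ to its first admissible head in $T$. If there is none, join it to any admissible head.
\end{enumerate}
A rescue creates no cycle, since the path starting at $t$ ends at $z_i\neq q$. Each step gives at most one charge, so there are at most $1/\theta$ rescues.

We check that step $i$ can be carried out. Consider a new arc added earlier whose head is adjacent to $z_i$. Its tail precedes $z_i$; for a rescue this follows from the choice of $q$. So $z_i$ has lost at most $i-1$ free neighbors. By (i), it has at least two left, and at least three with at most $\theta n$ exceptions. It still has two after a rescue. Thus an admissible head always exists.

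By Chernoff's inequality, with probability $1-o(1)$ there are at most $2\theta n$ random steps. We show that (a) and (b) then hold.

(a) Suppose that $z_i$ satisfies (ii) and is joined to a head outside $T$ in an ordinary step. At that moment there are at most $i-1+1/\theta$ new arcs, and at least $i-\theta n-1$ of them have heads in $T$. So at most $\theta n+1/\theta$ have heads outside $T$. After the last such step, only random steps and the exceptions to (ii) use heads outside $T$. The total is at most $4\theta n+1/\theta+1\leq5\theta n$.

(b) Let $t_j$ remain free. Once it has $\theta n$ charges, it can be charged without being rescued only if the current tail has just two free neighbors, or is its last free neighbor. So $t_j$ receives at most $2\theta n+1$ charges. At most $2\theta n+2/\theta$ tails are used in random steps or in steps with a rescue. Every other newly used neighbor of $t_j$ which did not charge $t_j$ was joined to a head preceding $t_j$ in $T$. There are at most $\min\{j,m\}$ of these, and (b) follows.

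(c) Let $O_i$ be the set of heads admissible for $z_i$ at the beginning of step $i$, with $O_i=\emptyset$ if this step is skipped. Given the past, the probability that step $i$ is random and chooses a head outside $N(x)$ is at least $\theta|O_i\setminus N(x)|/n$. By Azuma's inequality and a union bound, with probability $1-o(1)$ we have
$$a(x)\geq\frac{\theta}{n}\sum_{i}|O_i\setminus N(x)|-n^{2/3}\quad\mbox{for all }x\in X.$$
Unless step $i$ is skipped, all but at most one of the neighbors of $z_i$ that remain free in $F$ lie in $O_i$. So the number of edges in (c) is at most $a(x)n/\theta+n^{5/3}/\theta+n+n/\theta\leq a(x)n/\theta+n^{7/4}$.
\end{proof}

Inequality (\ref{EqX}) gives condition (i) only for sets of at most $f$ tails. The next lemma prepares slightly larger sets.

\begin{lemma}\label{LePrepare}
Let $\eta\ll\beta$. Let $\Sigma$ be a set of at most $(1/2+\eta)n$ tails, and $W$ a set of at least $\beta n/4$ heads of indegree at least $h$. Suppose that every tail of $\Sigma$ has at most $\eta n$ neighbors in $W$. Let $\iota=1$ if no vertex has its tail in $\Sigma$ and its head in $W$, and $\iota=0$ otherwise. Put $k=\max\{0,|\Sigma|-f+\iota\}$.

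Then there is a path system $F$ with $2k$ arcs, all from $\Sigma$ to $W$, such that the free tails $z_1,z_2,\ldots$ of $\Sigma$ satisfy $d_F(z_i)\geq i+1+\iota$ for all $i$, and $d_F(z_i)\geq i+2$ for all but $3k+1$ values of $i$.
\end{lemma}

\begin{proof}
If $k=0$, this follows from (\ref{EqX}). Let $k\geq1$. Every head of $W$ has at least $h-(n-|\Sigma|-\iota)=k$ inneighbors in $\Sigma$.

Repeat the following $2k$ times. Choose $b$ uniformly among the vertices of $W$ which are isolated in the current path system and have a free inneighbor in $\Sigma$. Add the arc to $b$ from the first such inneighbor. No cycle arises, since $b$ was isolated. At any time at most $4k$ vertices are not isolated, and at most $2k\cdot\eta n/k=2\eta n$ heads of $W$ have no free inneighbor in $\Sigma$. So there are at least $\beta n/8$ choices for $b$. Given the past, $b$ is adjacent to a given tail of $\Sigma$ with probability at most $1/8$.

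At most $k+1$ tails have position at least $f$ in $\Sigma$; call them \emph{late}. The probability that some late tail is adjacent to more than $k$ chosen heads is at most $(k+1)4^k8^{-k-1}<1$. Fix an outcome in which this does not happen. There are $f-\iota-k$ free tails in $\Sigma$. Hence a late tail $z_i$ has $d_F(z_i)\geq f+1-k\geq i+1+\iota$.

Now let $z_i$ have position $r<f$ in $\Sigma$, so that $d(z_i)\geq r+2$. A chosen head adjacent to $z_i$ is either a copy of the same vertex, or is joined to one of the $r-i$ used tails preceding $z_i$. The former happens for at most $2k$ tails, and never if $\iota=1$. So $d_F(z_i)\geq i+2$ apart from these exceptions, for which $d_F(z_i)\geq i+1$.
\end{proof}

\subsection{Structural lemmas}

A \emph{$\xi$-hole} is a pair $(A,B)$ with $A\subseteq X$, $B\subseteq Y$, $|A|,|B|\geq(1/2-\xi)n$ and $e(A,B)\leq\xi n^2$. A \emph{$\xi$-split} consists of partitions $X=A_1\cup A_2$ and $Y=B_1\cup B_2$ such that $(A_1,B_2)$ and $(A_2,B_1)$ are $\xi$-holes.

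\begin{lemma}\label{LeHole}
Let $(A,B)$ be a $\xi$-hole, where $\sqrt\xi\ll\beta$. Then $B$ contains at least $\beta n/2$ heads of indegree at least $h$. Moreover, $|A|\leq(1/2+\sqrt\xi)n$, and all but $4\sqrt\xi n$ tails outside $A$ have at least $\beta n/4$ neighbors in $B$.
\end{lemma}

\begin{proof}
Let $W$ be the set of heads in $B$ with indegree at least $h$ and with at most $\sqrt\xi n$ neighbors in $A$. Then $|W|\geq(\beta-\xi-\sqrt\xi)n\geq\beta n/2$. A head of $W$ has at least $(1/2-\sqrt\xi)n$ neighbors outside $A$. This bounds $|A|$, and shows that such a head misses at most $2\sqrt\xi n$ tails outside $A$. So at most $4\sqrt\xi n$ tails outside $A$ miss half of $W$ or more.
\end{proof}

Fix $\zeta=\beta^6$ and $\xi=\beta^{26}$. The next three lemmas deal with the three possible shapes of $G$.

\begin{lemma}\label{LeNoHole}
If $G$ has no $\xi$-hole, then $D$ is Hamiltonian.
\end{lemma}

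\begin{proof}
Put $\theta=\xi^2$, $\gamma=\theta^4$ and $\delta=\gamma^3=\beta^{624}\geq n^{-1/15}$. Call an integer $m$ with $0\leq m<f$ \emph{tight} if there is a set $T\subseteq Y$ with
$$|T|\leq m+\theta n\quad\mbox{and}\quad e(X_{\leq m},Y\setminus T)\leq\theta^2n^2.$$
Clearly $0$ is tight. Let $m$ be the largest tight integer, with a corresponding set $T$. As $(X_{\leq m},Y\setminus T)$ is not a $\xi$-hole, we have $m<(1/2-\xi)n$. All but $\theta n$ tails of $X_{\leq m}$ have at most $\theta n$ neighbors outside $T$.

Add to $T$ all heads with more than $\theta n$ neighbors in $X_{\leq m}$, so that now $|T|\leq m+2\theta n$. Order $T$ by nondecreasing degree. Apply Lemma \ref{LeSweep} with $Z=X_{\leq m}$ and with no arcs in $F_0$. We obtain $F$ with $m\leq|F|\leq m+1/\theta$. By (a), at most $7\theta n$ heads of $T$ are free. Put $n'=n-|F|$. We show that the free tails and heads satisfy the conditions of Lemma \ref{LeLink}.

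\begin{claim}\label{ClTight}
Let $1\leq s<f-m$, and let $R$ be a set of at least $n'-s-\gamma n$ free heads with $e(X_{\leq m+s}\setminus X_{\leq m},R)\leq\gamma n^2$. Then no tail $x$ satisfies both $a(x)\leq2\gamma n$ and $|N(x)\cap R|\leq\gamma n$.
\end{claim}

\begin{proof}
Suppose that $x$ does, and let $R'=R\setminus N(x)$. Then $|Y\setminus R'|\leq|F|+s+2\gamma n\leq m+s+\theta n$. By (c),
$$e(X_{\leq m+s},R')\leq2\gamma n^2/\theta+n^{7/4}+\gamma n^2\leq\theta^2n^2.$$
So $m+s$ is tight, contrary to the choice of $m$.
\end{proof}

Note that $a(x)=|F|-d(x)+d_F(x)$. A free tail $x$ has $d(x)\geq m$ by (\ref{EqX}). If $d_F(x)<\gamma n$, then $a(x)\leq2\gamma n$, which contradicts Claim \ref{ClTight} with $s=1$ and $R$ the set of all free heads. So every free tail has at least $\gamma n$ free neighbors.

A free head $t_j\in T$ has $d(t_j)\geq\min\{j+\beta n,n/2\}$ by (\ref{EqY}). Hence (b) gives
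$$d_F(t_j)\geq\min\{\beta n,n/2-m\}-5\theta n\geq\xi n/2.$$
A free head outside $T$ has lost at most $\theta n+1/\theta$ neighbors, so it also has at least $\xi n/2$ free neighbors.

Now suppose that $S$ and $R$ are sets of free tails and free heads with $|S|,|R|\geq\gamma n/4$, $|S|+|R|\geq n'-\delta n$ and $e(S,R)\leq\delta n^2$. Put $s=|S|$.

Suppose first that $m+s\leq(1/2-\xi)n$. Let $S_0$ be the set of tails in $S$ with at most $\sqrt\delta n$ neighbors in $R$. Then $|S_0|\geq s-\sqrt\delta n$. Every $x\in S_0$ has $d_F(x)\leq s+\delta n+\sqrt\delta n$, and so $d(x)\leq m+s+2\sqrt\delta n<f$. By (\ref{EqX}), the tails of $S_0$ have indices between $m+1$ and $m+s+2\sqrt\delta n$. Thus all but $3\sqrt\delta n$ tails of $X_{\leq m+s}\setminus X_{\leq m}$ lie in $S_0$, and
$$e(X_{\leq m+s}\setminus X_{\leq m},R)\leq(\delta+3\sqrt\delta)n^2\leq\gamma n^2.$$
The last tail $x$ of $S_0$ has $d(x)\geq m+s-\sqrt\delta n$, and hence $a(x)\leq4\sqrt\delta n$. This contradicts Claim \ref{ClTight}.

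Suppose now that $m+s>(1/2-\xi)n$. If $|R|\leq\xi n/4$, then every head of $R$ has at least $\xi n/2-|R|-\delta n\geq\xi n/5$ neighbors in $S$. This gives $e(S,R)\geq\gamma\xi n^2/20>\delta n^2$, which is impossible. So $|R|>\xi n/4$. Put $A=X_{\leq m}\cup S$ and $B=R\setminus T$. Then
$$|B|\geq|R|-7\theta n\geq\xi n/5,\qquad n-|A|\leq|B|+8\theta n,\qquad e(A,B)\leq2\theta^2n^2.$$
As $(A,B)$ is not a $\xi$-hole, $|B|<(1/2-\xi)n$. All but $2\theta n$ heads of $B$ have at most $\theta n$ neighbors in $A$, and therefore have degree at most $|B|+9\theta n<n/2$. This contradicts (\ref{EqY}).

By Lemma \ref{LeLink}, the free tails and heads form a linked pair.
\end{proof}

\begin{lemma}\label{LeOneHole}
If $G$ has a $\xi$-hole but no $\zeta$-split, then $D$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let $(A,B)$ be a $\xi$-hole. Put $\eta=\zeta^2$ and $\theta=20\sqrt\xi$, so that $\theta\ll\eta\ll\zeta$. Let $\Sigma$ be the set of tails with at most $\eta n$ neighbors in $B$. Then $|A\setminus\Sigma|\leq\xi n/\eta\leq\sqrt\xi n$. By Lemma \ref{LeHole}, $|\Sigma\setminus A|\leq4\sqrt\xi n$ and $\bigl||\Sigma|-n/2\bigr|\leq5\sqrt\xi n$.

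Let $B'$ be the set of heads in $B$ with at most $\sqrt\xi n$ neighbors in $A$. Then $|B\setminus B'|\leq\sqrt\xi n$, and each head of $B'$ has at most $5\sqrt\xi n$ neighbors in $\Sigma$. Let $\Theta$ be the set of heads with at most $\eta n$ neighbors outside $\Sigma$. Every head has degree at least $\beta n$, so $\Theta\cap B'=\emptyset$.

If $|\Theta|\geq(1/2-\zeta/2)n$, then $|Y\setminus B|\geq(1/2-\zeta)n$, and at most $(\zeta/2+2\sqrt\xi)n$ heads of $Y\setminus B$ lie outside $\Theta$. In this case $(\Sigma,B)$ and $(X\setminus\Sigma,Y\setminus B)$ are both $\zeta$-holes, and they form a $\zeta$-split. Hence $|\Theta|<(1/2-\zeta/2)n$.

Apply Lemma \ref{LePrepare} to $\Sigma$ and the heads of indegree at least $h$ in $B$. This gives a path system $F_0$ with $|F_0|\leq\theta n$. Let $Z$ list the free tails of $\Sigma$. Let $T$ list the free heads of $\Theta$ by nondecreasing degree, followed by the other free heads outside $B$. All but $5\sqrt\xi n$ tails of $\Sigma$ have at most $\sqrt\xi n$ neighbors in $B$. So (i) and (ii) hold, and Lemma \ref{LeSweep} gives a path system $F$ which uses all of $\Sigma$.

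If a head $t_j\in\Theta$ were free in $F$, then $j\leq|\Theta|$, and (\ref{EqY}) and (b) would give
$$d_F(t_j)\geq\min\{j+\beta n,n/2\}-j-6\theta n\geq\zeta n/2-6\theta n>\eta n.$$
This is impossible, because all free tails lie outside $\Sigma$. So $F$ uses all of $\Theta$.

The free tails are the tails outside $\Sigma$, with at most $1/\theta$ exceptions, and their number is within $\theta n$ of $n/2$. By (a), $F$ uses at most $7\theta n$ heads of $B$. Hence every free tail and every free head has at least $\eta n/2$ free neighbors. Also, at most $9\theta n$ free heads lie outside $B'$, and each head of $B'$ has at most $\theta n$ used neighbors. By Lemma \ref{LeBlock}, the free tails and heads form a linked pair.
\end{proof}

\begin{lemma}\label{LeSplit}
If $G$ has a $\zeta$-split, then $D$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let $A_1,A_2,B_1,B_2$ form a $\zeta$-split, and put $\eta=\beta^2$. In this proof, \emph{few} means $O(\sqrt\zeta n)=O(\beta^3n)$, with an absolute implied constant. In particular, few is $o(\eta n)$.

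Partition $Y$ into $Y_1$ and $Y_2$ so that each head of $Y_i$ has at least half of its neighbors, and hence at least $\beta n/2$, in $A_i$. Then $Y_i$ and $B_i$ differ in few heads. By symmetry, assume that $|Y_1|\leq f$.

Call a tail of $A_i$ \emph{normal} if it has at least $\beta n/5$ neighbors in $Y_i$ and at most $\eta n$ in $Y_{3-i}$. By Lemma \ref{LeHole} and the definition of a split, all but few tails are normal. Let $\Lambda$ be the set of tails of degree at most $2\eta n$. Let $X_2$ be the set of other tails with more than $\eta n$ neighbors in $Y_2$, and let $X_1=X\setminus(\Lambda\cup X_2)$. Every tail of $X_i$ has more than $\eta n$ neighbors in $Y_i$, and the normal tails of $A_i$ lie in $X_i$. Thus $\Lambda$ has few elements, and $X_i$ and $A_i$ differ in few tails.

Consider a path system $F$ which uses all of $\Lambda$. A path of $F$ has \emph{type $(i,j)$} if it starts in $Y_i$ and ends in $X_j$. Let $g$ be the number of free tails in $X_1$ minus the number of free heads in $Y_1$. Equivalently, $g$ is the number of paths of type $(2,1)$ minus the number of type $(1,2)$.

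\begin{claim}\label{ClBalance}
There is a path system with few arcs which uses all of $\Lambda$, has $g=0$, and contains a path of type $(1,2)$.
\end{claim}

\begin{proof}
Let $W_i$ be the set of vertices of indegree at least $h$ whose head lies in $Y_i$ and whose tail is normal. By Lemma \ref{LeHole}, $|W_i|\geq\beta n/3$. Call a vertex \emph{mixed} if its head is in $Y_1$ and its tail is in $X_2$.

Suppose that there are fewer than $\eta n$ mixed vertices. As $|X_1|$ and $|Y_1|$ differ by few, at most $2\eta n$ vertices have their head in $Y_2$ and their tail in $X_1$. In this case, delete from $W_i$ all vertices whose tail is not in $X_i$. In either case $|W_i|\geq\beta n/4$.

Apply Lemma \ref{LePrepare} to $\Sigma=\Lambda\cup X_1$ and $W_2$, with $2\eta$ in place of $\eta$. This gives few arcs. The set $\Lambda$ is an initial segment of $\Sigma$, so we can join its free tails, in order, to admissible heads. In doing so, we choose an isolated vertex of $W_1\cup W_2$ whenever possible. Afterwards $|g|$ is few, and the free tails $z_1,\ldots,z_\sigma$ of $X_1$ satisfy $d_F(z_i)\geq i+1+\iota$. There are $\sigma-g$ free heads in $Y_1$. Therefore, at this point,
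\begin{equation}\label{EqStair}
z_i\mbox{ has at least } i+1+\iota-\sigma+g\mbox{ free neighbors in }Y_2.
\end{equation}

We change $g$ by two operations. A \emph{forward step} joins a free tail of $X_1$ to an admissible head in $Y_2$; it decreases $g$ by one.

Call a tail \emph{eligible} if it is a free tail of $X_2$, or if it is used by an arc with head in $Y_2$. Exactly $|Y_1|+g$ tails are not eligible. A \emph{backward step} takes an isolated vertex $b\in W_1$ and an eligible inneighbor $u$ of $b$, deletes the arc with tail $u$ if there is one, and adds $ub$. It creates no cycle and increases $g$ by one. As $|Y_1|\leq h$, every isolated $b\in W_1$ has at least $-g$ eligible inneighbors. If the tail of $b$ lies in $X_1$, then that tail is not eligible, and $b$ has at least $1-g$ eligible inneighbors. We shall perform only few steps, so almost all vertices of $W_1$ stay isolated.

\medskip\noindent\textbf{Case 1.} There are at least $\eta n$ mixed vertices.

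If $g>0$, then (\ref{EqStair}) allows forward steps from $z_{\sigma-g+1},\ldots,z_\sigma$ in this order. If $g<0$, we perform $-g$ backward steps. In the end $g=0$. Some mixed vertex is still isolated, and it is a path of type $(1,2)$.

\medskip\noindent\textbf{Case 2.} There are fewer than $\eta n$ mixed vertices.

Now the tails of $W_i$ lie in $X_i$, and $\iota=1$. By construction, the following holds, and backward steps preserve it.
\begin{quote}
$(*)$ If a used tail is adjacent to an isolated vertex of $W_1$, then the head of its arc lies in $W_1\cup W_2$.
\end{quote}

Suppose that $g\geq1$. By (\ref{EqStair}), we can perform $g-1$ forward steps from $z_{\sigma-g},\ldots,z_{\sigma-2}$ in this order. Then $g=1$, and both $z_{\sigma-1}$ and $z_\sigma$ still have at least two free neighbors in $Y_2$. If there is a path of type $(1,2)$, then any further forward step leaves it intact. Otherwise there is exactly one path $Q$ of type $(2,1)$. Choose $z\in\{z_{\sigma-1},z_\sigma\}$ which is not the end of $Q$, and join it to a free neighbor in $Y_2$ which is not the start of $Q$. This joins a path of type $(1,1)$ to one of type $(2,2)$, and so creates a path of type $(1,2)$.

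Suppose that $g=0$. We may assume that all paths have type $(1,1)$ or $(2,2)$. Take an isolated vertex $b\in W_1$ other than $z_\sigma$, and an eligible inneighbor $u$ of $b$. The path containing $u$ ends in $X_2$. This is clear if $u$ is free. If $u$ is used, then by $(*)$ its successor lies in $W_2$, and the tails of $W_2$ are still free. So $u$ is not on the path of $z_\sigma$. By (\ref{EqStair}), $z_\sigma$ has two free neighbors in $Y_2$. Join it to one whose path does not contain $u$. This creates a path of type $(1,2)$, which the backward step with $u$ and $b$ leaves intact.

Finally, suppose that $g\leq-1$. Perform backward steps until $g=-1$. There is then a path $P$ of type $(1,2)$. Suppose that $P$ contains a used eligible tail $u$ which is adjacent to an isolated vertex of $W_1$. By $(*)$, the successor $w$ of $u$ lies in $W_2$. The tail of $w$ can only have been used in a backward step, in which case $P$ would end in $X_1$. So $w$ is the end of $P$. Thus $u$ is unique, and the end of $P$, being normal, has at most $\eta n$ neighbors in $Y_1$. Whether or not such a tail $u$ exists, we can therefore choose an isolated $b\in W_1$ with at most one eligible inneighbor on $P$. As $b$ has at least two eligible inneighbors, there is a backward step which leaves $P$ intact.
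\end{proof}

Let $F$ be given by Claim \ref{ClBalance}, and let $X_i'$ and $Y_i'$ be the sets of free elements of $X_i$ and $Y_i$. Then $|X_i'|=|Y_i'|$, and this number differs from $n/2$ by few. The graph $G[X_i',Y_i']$ has minimum degree at least $\eta n/2$, and all but few heads of $Y_i'$ have few neighbors outside $X_i'$. By Lemma \ref{LeBlock}, both pairs $(X_i',Y_i')$ are linked.

Define a perfect matching $M$ between $X_1'$ and $Y_1'$ as follows. Join the start of each path of type $(1,1)$ to its end. Join the starts of the paths of type $(1,2)$ arbitrarily to the ends of the paths of type $(2,1)$; there is at least one such edge. Choose a perfect matching of $G[X_1',Y_1']$ which forms a single cycle with $M$, and add its arcs to $F$. A cycle in the resulting digraph could contain only paths of type $(1,1)$. It would give a cycle in the union of the two matchings which misses an edge of $M$, and this is impossible. So we obtain a path system whose free tails and heads are $X_2'$ and $Y_2'$. As this pair is linked, $D$ is Hamiltonian.
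\end{proof}

\section{Proofs of the theorems}

\noindent\textbf{Proof of Theorem \ref{ThMain}.}
If $G$ has a $\zeta$-split, apply Lemma \ref{LeSplit}. If it has a $\xi$-hole but no $\zeta$-split, apply Lemma \ref{LeOneHole}. If it has no $\xi$-hole, apply Lemma \ref{LeNoHole}. In each case $D$ is Hamiltonian. {\hfill$\Box$}

\vskip\baselineskip\noindent\textbf{Proof of Corollary \ref{CoMain}.}
Condition (1) of Theorem \ref{ThMain} is part of the hypothesis of Conjecture \ref{CoNW}, and condition (2) follows from $d_1^-\geq n/2$. {\hfill$\Box$}

\vskip\baselineskip\noindent\textbf{Proof of Theorem \ref{ThBip}.}
Let $\{u_1v_1,\ldots,u_nv_n\}$ be a perfect matching of $G$, where $u_1,\ldots,u_n$ form the partite set with degrees $a_1,\ldots,a_n$. Define a digraph on $\{1,\ldots,n\}$ by taking an arc $ij$ whenever $i\neq j$ and $u_iv_j\in E(G)$. Its degree sequences are $d_i^+=a_i-1$ and $d_i^-=b_i-1$. By Theorem \ref{ThMain}, it has a Hamilton cycle. The corresponding edges of $G$, together with the given matching, form a Hamilton cycle of $G$. {\hfill$\Box$}

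\end{document}
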